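# Distribution-Constrained Denoising without the Cost of Deconvolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Point estimates of latent variables are read both one at a time and as a histogram. An oracle who knows the latent distribution can serve both uses with the distribution-constrained denoiser, but nonparametric approximations of this denoiser converge at the logarithmic rate of deconvolution. We show that its risk can nevertheless be attained. For Gaussian noise and subgaussian priors in any fixed dimension $d$, we construct one set of $n$ estimates with two properties. Its risk is no larger than the oracle's for all large $n$, uniformly over priors with variance bounded below. Its empirical distribution, once the noise is added back, attains the minimax squared Hellinger rate $(\log n)^d/n$. No regularity of the prior or of the transport map is needed. Consequently, every functional of the prior can be read off the denoised data as accurately, up to a factor of two, as it could be estimated by any method from order $n/(\log n)^d$ observations. We prove that a loss of $\log n$ is unavoidable. The same procedure also estimates the oracle denoiser at the minimax rate, adaptively over the smoothness of the transport map. A companion theorem covers general likelihoods and conditional constraints.

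## 1 Introduction

### 1.1 Problem Statement and Motivation

We observe $Z_1,\dots,Z_n$ from i.i.d. pairs in $\mathbb R^d\times\mathbb R^d$ with
$$\Theta_i\sim G,\qquad (Z_i\mid\Theta_i)\sim\mathcal N(\Theta_i,I_d),\tag{1.1}$$
where $G$ is unknown. Posterior means estimate the individual $\Theta_i$ optimally, but their histogram is too narrow. Eddington (1940) warned against treating such estimates as a sample from $G$, and Louis (1984) asked for estimates that can be treated in that way.

When $G$ is known, the answer is the *distribution-constrained denoiser*, which has the least risk among denoisers whose output has law $G$. It is the posterior mean followed by optimal transport (OT) onto $G$ (Freirich, Michaeli and Meir, 2021; García Trillos and Sen, 2023).

Jaffe, Ignatiadis and Sen (2025), henceforth JIS, developed the empirical Bayes (EB) theory, and it presents a dilemma. The denoiser that matches two moments of $G$ can be learned at a nearly parametric rate. The denoiser that matches all of $G$ is learned at the rate $1/\log n$, under strong regularity assumptions. Intermediate constraints are possible, but the analyst must decide in advance which features of $G$ to preserve.

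We show that this choice can be avoided. The logarithmic rate concerns the distance to the oracle's *outputs*. For a constrained oracle, that distance is different from the excess *risk*, and the excess risk can be made nonpositive. The method is to impose the distributional constraint only to the accuracy with which the data determine it.

### 1.2 Two Errors and the Oracle Frontier

Write $\varphi$ for the standard Gaussian density, $f_G=G*\varphi$ for the density of $Z$, and $F_G$ for its law. Let $h^2(p,q)=\int(\sqrt p-\sqrt q)^2$. We compare latent distributions through
$$\rho(H,G):=h(f_H,f_G).$$
This is a metric, and it measures statistical distinguishability: testing $H$ against $G$ takes order $\rho(H,G)^{-2}$ observations.

A *procedure* $\hat{\boldsymbol\Theta}=(\hat\Theta_1,\dots,\hat\Theta_n)$ is a possibly randomized function of the data. Its *ensemble* $\bar H_n$ is the empirical distribution of its outputs. We study its risk and its ensemble error,
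$$\mathcal R(\hat{\boldsymbol\Theta},G):=\frac1n\sum_{i=1}^n\mathbb E|\hat\Theta_i-\Theta_i|^2,\qquad \mathcal E(\hat{\boldsymbol\Theta},G):=\big(\mathbb E\rho^2(\bar H_n,G)\big)^{1/2}.$$

A *denoiser* is a Markov kernel $\kappa$ that turns one observation $Z$ into an estimate $X$. Its output law is $F_G\kappa$ and its risk is $R(\kappa,G)=\mathbb E|X-\Theta|^2$. The *oracle frontier* is
$$R_\tau(G):=\inf\{R(\kappa,G):\rho(F_G\kappa,G)\le\tau\},\qquad\tau\ge0.$$
Thus $R_0(G)$ is the risk of the distribution-constrained oracle. Finally, put
$$\mathcal G(\sigma):=\Big\{G:\int e^{|\theta|^2/\sigma^2}dG\le2\Big\},\qquad \mathcal G(\sigma,v):=\{G\in\mathcal G(\sigma):\operatorname{tr}\operatorname{Cov}(G)\ge v\},\qquad \varepsilon_n^2:=\frac{(\log n)^d}{n}.$$

### 1.3 Summary of Results

**Attaining the frontier.** Our main result (Theorem 4.2) gives a procedure such that, for all large $n$ and all $G\in\mathcal G(\sigma,v)$,
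$$\mathcal R(\hat{\boldsymbol\Theta},G)\le R_0(G)\qquad\text{and}\qquad\mathcal E(\hat{\boldsymbol\Theta},G)\le C\varepsilon_n.$$
The first inequality has no remainder. The second is the minimax rate for estimating $f_G$, even for methods that do no denoising. The prior may be discrete or singular. In contrast, transporting exactly onto the nonparametric maximum likelihood estimator (NPMLE) has excess risk at least $c/(\log n)^2$, already for $G=\mathcal N(0,1)$ (Proposition 4.4).

**Analyses of the denoised data.** With high probability, the plug-in estimate from $\bar H_n$ is near-optimal for all functionals at once. The price is a factor of order $(\log n)^d$ in sample size (Corollary 4.5). A procedure with polynomially small excess risk and an accurate second moment must pay a factor $\log n$ (Theorem 4.6), so the price is sharp for $d=1$.

**Convergence to the oracle.** If the transport map has smoothness $s$, the mean squared distance to the oracle's outputs is $O((\log n)^{-s})$. This rate is minimax, and the procedure does not use $s$. For a Gaussian prior the same procedure achieves $O(\varepsilon_n)$ (Theorem 4.7).

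**Other models.** Theorem 5.1 gives a frontier result for general likelihoods and heterogeneous observations, starting from any density estimate and any EB denoiser.

### 1.4 Related Literature

Constrained Bayes estimation is due to Louis (1984) and Ghosh (1992); see also Shen and Louis (1998). In imaging, the same question is the perception–distortion tradeoff of Blau and Michaeli (2018).

Besides JIS, the closest work is García Trillos and Sen (2023). They introduced the comparison of re-noised outputs with the law of the data, as a Wasserstein penalty, and proved at the population level that it recovers the constrained oracle in the limit. Our frontier is a Hellinger-constrained version of their problem. Interpolation toward the posterior mean, which our proofs use, appears there and in Freirich et al. (2021). To our knowledge, no earlier procedure attains the risk of this oracle at a polynomial rate, with a nearly parametric ensemble error, over all subgaussian priors.

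Optimizing over a confidence set is an old device; see Donoho (1988) and, in EB, Ignatiadis and Wager (2022). Corollary 4.5 uses the Hellinger modulus of Donoho and Liu (1991), and parallels the universal plug-in estimators for discrete distributions of Acharya et al. (2017) and Han, Jiao and Weissman (2018). Theorem 4.6 uses a change of measure as in Brown and Low (1996). Theorem 4.7 uses a Bregman argument as in Burger and Osher (2004). Monotonicity has been used to control risk estimates in unconstrained EB, for example by Jana et al. (2023).

Hellinger rates for Gaussian mixtures are studied by Jiang and Zhang (2009), Saha and Guntuboyina (2020), and Kim and Guntuboyina (2022), with recent sharp results by Chen and Wu (2026) and Hundrieser and Manole (2026). We claim no novelty for the density estimation rate itself.

## 2 Preliminaries on Hellinger Distance and Optimal Transport

The function $\rho^2$ is jointly convex. Convexity and data processing give, respectively,
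$$\rho(H,G)\le\tfrac12W_2(H,G),\qquad \rho(F_G\kappa,F_{G'}\kappa)\le\rho(G,G'),\tag{2.1}$$
where $W_2$ is the quadratic Wasserstein distance. For densities $p,q$, Cauchy–Schwarz gives
$$\int|t|\,|p-q|\le h(p,q)\Big(2\int t^2(p+q)\Big)^{1/2}.\tag{2.2}$$
In particular, the first and second moments of two priors in $\mathcal G(\sigma)$ differ by at most $C\rho$.

Let $\delta_G(z)=z+\nabla f_G(z)/f_G(z)$ be the posterior mean, $\nu_G$ the law of $\delta_G(Z)$, and $R_{\mathcal B}(G)$ the Bayes risk. For a denoiser with mean function $m(z)=\mathbb E[X\mid Z=z]$,
$$R(\kappa,G)=R_{\mathcal B}(G)+\mathbb E|X-\delta_G(Z)|^2,\tag{2.3}$$
$$R(\kappa,G)=\mathbb E|X-Z|^2-2\int m\cdot\nabla f_G-d.\tag{2.4}$$
The second identity is the weak form of the formula of Stein (1981), and follows from $\mathbb E[Z-\Theta\mid Z]=-\nabla f_G(Z)/f_G(Z)$.

Take an optimal coupling $\pi$ of $\nu_G$ and $H$. The kernel $\kappa(z,\cdot)=\pi(\cdot\mid\delta_G(z))$ is called a *transport denoiser for $G$ with target $H$*. By (2.3), it has the least risk among denoisers with output law $H$, namely $R_{\mathcal B}(G)+W_2^2(\nu_G,H)$. It is defined for Lebesgue-almost every $z$, so it can also be applied under other priors.

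## 3 Oracle Constrained Denoising

The proofs for this section are in Appendix A. First, the frontier bounds every procedure, including those that know $G$ and pool all observations.

**Proposition 3.1.** *Let $G$ have a finite second moment. If $\mathcal E(\hat{\boldsymbol\Theta},G)\le\tau$, then $\mathcal R(\hat{\boldsymbol\Theta},G)\ge R_\tau(G)$. Moreover, $R_\tau(G)\uparrow R_0(G)$ as $\tau\downarrow0$.*

Transport denoisers can be discontinuous, and for $d\ge2$ a composition of monotone maps need not be monotone. The following property always holds, and it takes the place of regularity assumptions.

**Lemma 3.2.** *The mean function $m$ of a transport denoiser with compactly supported target has nonnegative divergence. That is, $\int m\cdot\nabla\zeta\le0$ for every nonnegative $\zeta\in C_c^\infty(\mathbb R^d)$.*

Together with (2.4), this lets us control the risk of all transport denoisers through an estimate of $f_G$, without paying for the estimation of $\nabla f_G$.

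## 4 Empirical Constrained Denoising

Fix $d$ and $\sigma,v>0$. Let $B_r$ be the closed ball of radius $r$ about the origin, set $T=4(\sigma+2)\sqrt{\log n}$, and let $\mathcal P_T$ be the set of probability measures on $B_T$. Constants depend only on $d,\sigma,v$ and the other fixed parameters of each statement. The proofs are in Appendix B.

### 4.1 Attaining the Frontier

We need a pilot estimate that is accurate in two norms.

**Lemma 4.1.** *From any $N\ge n/3$ observations one can construct an estimate $\hat G$, taking finitely many values in $\mathcal P_T$, with the following property. For large $n$ and every $G\in\mathcal G(\sigma)$, there is an event $E$ determined by these observations such that $\mathbb P(E^c)\le C/n$ and*
$$\rho(\hat G,G)\le A_1\varepsilon_n\ \text{ on }E,\qquad \mathbb E\big[\|f_{\hat G}-f_G\|_\infty\mathbf 1_E\big]\le C\varepsilon_n(\log n)^{-d/8}.$$

**Algorithm 1** (tolerance $\tau\ge0$, constant $A$).

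1. Split the sample into halves. Compute $\hat G$ from the first half.
2. Choose
$$\hat H\in\arg\min\{W_2^2(\nu_{\hat G},H):H\in\mathcal P_T,\ \rho(H,\hat G)\le\tau+A\varepsilon_n\}.$$
3. Apply a transport denoiser $\hat\kappa$ for $\hat G$ with target $\hat H$ to each observation in the second half.
4. Repeat with the halves exchanged.

Step 2 is a convex problem, and it has a solution by weak compactness. Our pilot is never supported on a hyperplane, so $\nu_{\hat G}$ has a density and $\hat\kappa$ is a deterministic map (Brenier, 1991).

**Theorem 4.2.** *There are constants $A,C,n_0$ such that the following holds for all $n\ge n_0$ and $0\le\tau\le n^{-1/4}$. For every $G\in\mathcal G(\sigma,v)$, Algorithm 1 satisfies*
$$\mathcal R(\hat{\boldsymbol\Theta},G)\le R_\tau(G),\qquad\mathcal E(\hat{\boldsymbol\Theta},G)\le\tau+C\varepsilon_n.$$
*For every $G\in\mathcal G(\sigma)$, the second bound holds and $\mathcal R(\hat{\boldsymbol\Theta},G)\le R_\tau(G)+C\varepsilon_n$.*

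By Proposition 3.1, no procedure with ensemble error at most $\tau$ has smaller risk at any prior in $\mathcal G(\sigma,v)$. The order of $\varepsilon_n$ is optimal when $\sigma$ is large enough, because every density estimator has worst-case squared Hellinger risk at least $c(\log n)^d/n$ over $\mathcal G(\sigma)$ (Kim and Guntuboyina, 2022, Theorem 2.2). Some nondegeneracy is needed for a bound without remainder, since $R_0=0$ at every point mass.

The proof balances two quantities. Relaxing the constraint by $A\varepsilon_n$ makes the unknown oracle feasible and lowers the fitted risk by a further amount of order $A\varepsilon_n$. Lemma 3.2 shows that the fitted and true risks of the relevant transport denoisers differ by only $O(\varepsilon_n)$. At no point do we need $\hat\kappa$ to be close to the oracle.

**Remark 4.3** (NPMLE pilot). The pilot in Lemma 4.1 is a theoretical construction. Suppose that another pilot lies in $\mathcal P_T$ and has $\rho$-error at most $e_n\in[\varepsilon_n,n^{-1/3}]$, except with probability $C/n$. By (B.2) below and Cauchy–Schwarz, its sup-norm error is at most $CT^{d/2}e_n$. The proof of Theorem 4.2 then applies with $e_n(\log n)^{d/2}$ in place of $\varepsilon_n$. The NPMLE qualifies with $e_n=n^{-1/2}(\log n)^{O(1)}$ (Saha and Guntuboyina, 2020).

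Without the relaxation, the NPMLE gives a much larger risk.

**Proposition 4.4.** *Let $d=1$ and $G=\mathcal N(0,1)$. The distribution-constrained procedure of JIS (their Algorithm 2), run with the NPMLE and its posterior mean, has risk at least $R_0(G)+c/(\log n)^2$ for large $n$.*

### 4.2 Analyses of the Denoised Data

Let $\Psi$ be any map from $\mathcal G(\sigma')$ to a metric space. Define the local minimax error $M_N(\Psi,G)$ as the infimum of all $r$ with this property: for each $G'\in\mathcal G(\sigma')$, some estimator based on $N$ observations is within $r$ of the true value of $\Psi$ with probability at least $3/4$, under both $G$ and $G'$. The estimator may depend on $\Psi$, $G$ and $G'$, so $M_N$ is at most the corresponding global minimax error.

**Corollary 4.5.** *Let $\tau=0$ and $\beta\in(0,1)$. There are $\sigma'\ge\sigma$ and $c>0$ such that, for large $n$, every $G\in\mathcal G(\sigma)$ and $N=\lfloor cn/(\log n)^d\rfloor$, with probability at least $1-\beta$,*
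$$\operatorname{dist}\big(\Psi(\bar H_n),\Psi(G)\big)\le2M_N(\Psi,G)\qquad\text{simultaneously for all }\Psi.$$

For example, each moment of the denoised data has error $O_{\mathbb P}(\varepsilon_n)$. The same data satisfy $W_2^2(\bar H_n,G)=O_{\mathbb P}(1/\log n)$, the deconvolution rate of Dedecker and Michel (2013).

For the converse, consider $\Psi_\omega(G)=\int\sin(\omega\theta_1)\,dG(\theta)$. The sample mean of $z\mapsto e^{\omega^2/2}\sin(\omega z_1)$ is unbiased for it, so $M_N(\Psi_\omega,G)\le2e^{\omega^2/2}/\sqrt N$ for every $G$.

**Theorem 4.6.** *Let $G_0=\mathcal N(0,\alpha I_d)$ and $1/(1+\alpha)<\gamma\le1$. Suppose that, for large $n$, a procedure satisfies*
$$\mathcal R(\hat{\boldsymbol\Theta},G_0)\le R_0(G_0)+n^{-\gamma},\qquad\mathbb E_{G_0}\int|\eta|^2d\bar H_n(\eta)\ge d\alpha-n^{-\gamma}.$$
*Then there are frequencies $\omega_n$ and priors $G_n\le2G_0$ such that, with probability tending to one under $G_n$,*
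$$|\Psi_{\omega_n}(\bar H_n)-\Psi_{\omega_n}(G_n)|\ge c\,e^{\omega_n^2/2}\sqrt{\frac{\log n}{n}}.$$

No such procedure can satisfy Corollary 4.5 with $N\gg n/\log n$ on a class containing these priors. Algorithm 1 meets the hypotheses with $\alpha=3$ and $\gamma=1/3$ whenever $G_0\in\mathcal G(\sigma,v)$.

### 4.3 Convergence to the Oracle

For an integer $s\ge1$ and $L>0$, consider the following condition.

**(R$_s$)** We have $\nu_G=(\nabla\psi)_\#G$, where $\psi:\mathbb R^d\to\mathbb R$ is $L^{-1}$-strongly convex and its partial derivatives of orders $1,\dots,s$ are $L$-Lipschitz.

The oracle is then $\delta_G^*=(\nabla\psi)^{-1}\circ\delta_G$. For $s=1$, this is condition (R) of JIS written for the conjugate potential. We use the expectation of their loss,
$$\mathcal V(\hat{\boldsymbol\Theta},G):=\frac1n\sum_{i=1}^n\mathbb E|\hat\Theta_i-\delta_G^*(Z_i)|^2.$$

**Theorem 4.7.** *Let $\tau=0$ and let $n$ be large.*

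1. *For every $G\in\mathcal G(\sigma,v)$ satisfying (R$_s$), Algorithm 1 has $\mathcal V\le C(\log n)^{-s}$.*
2. *If $G\in\mathcal G(\sigma,v)$ is a nondegenerate Gaussian, Algorithm 1 has $\mathcal V\le C_G\varepsilon_n$.*
3. *If $\sigma$ is large enough, $v\le1/2$ and $L\ge2$, every procedure has $\mathcal V\ge c(\log n)^{-s}$ at some prior covered by part 1.*

## 5 Heterogeneous Observations and General Likelihoods

Now let $\Theta$ lie in a compact convex set $K\subset\mathbb R^d$. Let $\Xi$ be an observed heterogeneity parameter, possibly dependent on $\Theta$, and let $Z\sim P_{\Theta,\Xi}$ for a known family satisfying
$$h(P_{\theta,\xi},P_{\theta',\xi})\le\Lambda|\theta-\theta'|.\tag{LIP}$$
Write $F$ for the law of $(Z,\Xi)$ and $\delta_{\mathcal B}$ for the posterior mean. A denoiser is now a kernel from $(Z,\Xi)$ to $K$.

For a law $Q$ of $(Z,\Xi)$, let $Q^\kappa$ be the law of $(Z',\Xi)$, where $X\sim\kappa(Z,\Xi)$ and $Z'\sim P_{X,\Xi}$. Put $R_\tau=\inf\{R(\kappa):h(F^\kappa,F)\le\tau\}$. In an identifiable model, $\tau=0$ requires $X$ and $\Theta$ to have the same law given $\Xi$. This is the conditional distributional constraint that JIS mention but do not treat.

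**Theorem 5.1.** *Assume (LIP). Let $\hat F$ and a $K$-valued $\hat\delta$ satisfy $h(\hat F,F)\le\varepsilon$ and $\|\hat\delta-\delta_{\mathcal B}\|_{L^2(F)}\le a$, and put $r=a+\varepsilon\operatorname{diam}K>0$. Let $\hat\kappa$ minimize $(\mathbb E_{\hat F}|X-\hat\delta|^2)^{1/2}$, to within $r$, subject to $h(\hat F^\kappa,\hat F)\le\tau+2\varepsilon+3\Lambda r$. Then*
$$R(\hat\kappa)\le\max\{R_\tau,\ R_{\mathcal B}+4r^2\},\qquad h(F^{\hat\kappa},F)\le\tau+4\varepsilon+3\Lambda r.$$

The statement is deterministic, so it applies conditionally on a training sample. Whenever density estimation and unconstrained denoising have nearly parametric rates, the whole frontier can be attained at such rates. The proof is in Appendix C.

## 6 Discussion

One denoised data set can have the risk of the distribution-constrained oracle while giving near-optimal estimates of every feature of $G$. Deconvolution still limits what can be learned about $G$, but it does not have to increase the denoising risk.

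Some questions remain. Algorithm 1 uses bounds on $\sigma$ and $v$, and its constant $A$ is not explicit, so practical use calls for a data-driven calibration. For $d\ge2$, the factor $(\log n)^d$ is optimal for the Hellinger error, while our lower bound for a single linear functional is only $\log n$.

## A Proofs from Section 3

**Proof of Proposition 3.1.** Let $I$ be an independent uniform index, and let $\kappa$ be the conditional law of $\hat\Theta_I$ given $Z_I$. The conditional mean of $\Theta_i$ given all the data is $\delta_G(Z_i)$. Hence
$$\mathcal R(\hat{\boldsymbol\Theta},G)=R_{\mathcal B}(G)+\mathbb E|\hat\Theta_I-\delta_G(Z_I)|^2=R(\kappa,G).$$
Also $F_G\kappa=\mathbb E\bar H_n$, so $\rho(F_G\kappa,G)\le\tau$ by convexity. This proves the first claim.

If $\rho(H_j,G)\to0$, the characteristic functions of $H_j$ converge to that of $G$. The second claim therefore follows from the weak lower semicontinuity of $W_2(\nu_G,\cdot)$. ∎

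**Proof of Lemma 3.2.** Write $m=M\circ\delta_G$, where $M(y)$ is the mean of $\pi(\cdot\mid y)$. The function $M$ is bounded. Since an optimal coupling has monotone support,
$$(M(y)-M(y'))\cdot(y-y')\ge0$$
for $y,y'$ in a set of full $\nu_G$-measure.

Suppose first that $G$ is not supported on a hyperplane. Then $D\delta_G(z)=\operatorname{Cov}(\Theta\mid Z=z)$ is positive definite. So $\delta_G$ is a diffeomorphism onto an open set $U$, on which $\nu_G$ is equivalent to Lebesgue measure.

Let $M_t$ be a mollification of $M$ at scale $t$. For small $t$, it is monotone near the compact set $\delta_G(\operatorname{supp}\zeta)\subset U$, so $DM_t+DM_t^\top\succeq0$ there. Therefore
$$\operatorname{div}(M_t\circ\delta_G)=\operatorname{tr}\big((DM_t\circ\delta_G)\,D\delta_G\big)\ge0\quad\text{on }\operatorname{supp}\zeta.$$
Integrate by parts and let $t\to0$. The claim follows because $M_t\circ\delta_G\to m$ boundedly and almost everywhere on $\operatorname{supp}\zeta$.

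In general, choose orthonormal coordinates $z=(z',z'')$ in which the affine hull of the support of $G$ is $\{z''=z_0''\}$. Then $\delta_G(z)=(\delta_{G'}(z'),z_0'')$, where $G'$ is the marginal of $G$. Thus $m$ depends only on $z'$, and its second block contributes no divergence. The preceding argument applies to the first block. If $G$ is a point mass, $m$ is constant. ∎

## B Proofs from Section 4

Throughout, $n$ is large. For $G\in\mathcal G(\sigma)$, convexity of $x\mapsto e^{x^2}$ gives $\mathbb Ee^{|Z|^2/(\sigma+2)^2}\le\max(2,2^{d/2})$. Hence
$$F_G(B_r^c)\le Ce^{-r^2/(\sigma+2)^2}.\tag{B.1}$$

Fix an even real Schwartz function $k$ whose Fourier transform equals $1$ on $B_1$ and vanishes outside $B_2$. Put $k_\omega(x)=\omega^dk(\omega x)$. The function $k$ integrates to one and has vanishing moments of all positive orders. Moreover,
$$\|\varphi-\varphi*k_T\|_\infty+\|\nabla(\varphi-\varphi*k_T)\|_1\le Cn^{-2}.\tag{B.2}$$
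Indeed, the Fourier transforms of these functions vanish on $B_T$, and their derivatives up to order $2d$ have $L^1$ norm at most $Ce^{-T^2/4}$.

### B.1 Proofs from Subsection 4.1

**Proof of Lemma 4.1.** *Step 1: a finite-dimensional model.* Let $J$ be the least even integer above $e^2T^2$. Let $V$ consist of the functions $p\varphi\mathbf 1_{B_T}$, with $p$ a polynomial of degree at most $J$. Then $\dim V\le C(\log n)^d$. Let $\mathcal M$ be the convex set of probability densities in $V$.

The degree-$J$ Taylor polynomial of the exponential is positive. On $[-T^2,T^2]$ its error is at most $e^{T^2-J}\le e^{-T^2}$. Substitute it for $e^{z\cdot\theta}$ in
$$f_G(z)=\varphi(z)\int e^{z\cdot\theta-|\theta|^2/2}\,dG(\theta),$$
restrict $z$ and $\theta$ to $B_T$, and normalize. This gives $\bar f\in\mathcal M$ with $\|\bar f-f_G\|_1\le Cn^{-2}$. We may take $N\le n$, so the sample can be coupled to a sample from $\bar f$ with failure probability $C/n$.

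*Step 2: Hellinger estimation.* We use the Le Cam–Birgé construction. Let $S$ be a maximal $\varepsilon$-separated subset of $(\mathcal M,h)$, where $\varepsilon=A'\varepsilon_n$.

A ball $\mathcal C$ in $\mathcal M$ of radius $x\varepsilon$, with $x\ge1$, is convex. Put $t=(5x)^{-2}$. For $q\in S\cap\mathcal C$, the set $(1-t)q+t\mathcal C$ lies in $\mathcal C$. By convexity of $h^2$, it is within distance $2x\varepsilon\sqrt t<\varepsilon/2$ of $q$. These sets are therefore disjoint, and comparing volumes in the affine hull of $\mathcal C$ gives
$$|S\cap\mathcal C|\le(5x)^{2\dim V}.$$

For any densities $p,q$, there is a test between the Hellinger balls of radius $h(p,q)/4$ around them with both error probabilities at most $e^{-cNh^2(p,q)}$ (see Birgé, 2006). Run one such test for each pair in $S$. Let $\check f\in S$ minimize its largest distance to an element that beats it, taken as zero if there is none.

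Choose $p_0\in S$ within $\varepsilon$ of $\bar f$. Under $\bar f$, the probability that an element farther than $4\varepsilon$ from $p_0$ beats $p_0$ is at most
$$\sum_{j\ge2}(5\cdot2^{j+1})^{2\dim V}e^{-cN4^j\varepsilon^2}\le1/n,$$
provided $A'$ is large. Otherwise the criterion is at most $4\varepsilon$ at both $p_0$ and $\check f$. If they differ, one beats the other, so $h(\check f,p_0)\le4\varepsilon$. Thus $E=\{h(\check f,f_G)\le6\varepsilon\}$ has probability at least $1-C/n$.

*Step 3: uniform estimation.* Let $\tilde f=N^{-1}\sum_ik_T(\cdot-Z_i)$ and $U=\tilde f-\mathbb E\tilde f$. Expanding the fourth moment gives
$$\mathbb E\|U\|_4^4\le3N^{-2}\|k_T^2*f_G\|_2^2+16N^{-3}\|k_T\|_4^4\le CT^{2d}n^{-2}.$$
Since $U=U*k_{2T}$, Hölder's inequality gives $\|U\|_\infty\le CT^{d/4}\|U\|_4$. Together with (B.2),
$$\mathbb E\|\tilde f-f_G\|_\infty\le CT^{3d/4}n^{-1/2}\le C\varepsilon_n(\log n)^{-d/8}.$$

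*Step 4: combination.* Fix a finite $1/n$-net of $(\mathcal P_T,W_2)$ consisting of measures not supported on hyperplanes. Let $\hat G$ minimize $\|f_{G'}-\tilde f\|_\infty$ over net points $G'$ with $h(f_{G'},\check f)\le7\varepsilon$. If there are none, choose a fixed net point.

Some net point is within $C/n$ of $G$ in $W_2$. Its mixture density is within $C/n$ of $f_G$ in both $h$ and the sup norm, so it is feasible on $E$. On $E$ we therefore have $\rho(\hat G,G)\le13\varepsilon$ and $\|f_{\hat G}-f_G\|_\infty\le2\|\tilde f-f_G\|_\infty+C/n$. ∎

The main proof needs two further lemmas.

**Lemma B.1.** *There is $\sigma_1\ge\sigma$, depending only on $d$ and $\sigma$, such that $G\in\mathcal G(\sigma)$, $H\in\mathcal P_T$ and $\rho(H,G)\le n^{-1/5}$ imply $H\in\mathcal G(\sigma_1)$.*

*Proof.* Adding symmetric noise increases the norm with probability at least $1/2$. For $r\le T$, (B.1) therefore gives
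$$\tfrac12H(B_r^c)\le F_H(B_r^c)\le2F_G(B_r^c)+2n^{-2/5}\le Ce^{-cr^2},$$
because $T^2$ is a constant multiple of $\log n$. For $r>T$ the left side is zero. ∎

**Lemma B.2.** *Let $\kappa$ be a transport denoiser, for any prior, with target in $\mathcal P_T$. Suppose that $G$, $G'$, $F_G\kappa$ and $F_{G'}\kappa$ belong to $\mathcal G(\sigma_1)$. Then*
$$|R(\kappa,G')-R(\kappa,G)|\le C\big\{\rho(G,G')+(\log\log n)^d\|f_{G'}-f_G\|_\infty+n^{-1}\big\}.$$

*Proof.* Put $g=f_{G'}-f_G$ and $\rho=\rho(G,G')$, and use (2.4). The fourth moments of $|X-Z|$ are bounded under both priors, so by (2.2) the first terms differ by at most $C\rho$. It remains to bound $\int m\cdot\nabla g$.

Let $r=3(\sigma_1+2)\sqrt{\log\log n}$. Take a smooth $0\le\chi\le1$ that equals one on $B_r$, vanishes outside $B_{r+1}$, and has bounded gradient. Applying Lemma 3.2 to $\zeta=\chi(\|g\|_\infty\pm g)$ gives
$$\Big|\int m\cdot\nabla(\chi g)\Big|\le\|g\|_\infty\int|m||\nabla\chi|.$$
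Since $\nabla g=\nabla(\chi g)-g\nabla\chi+(1-\chi)\nabla g$ and $|m|\le T$,
$$\Big|\int m\cdot\nabla g\Big|\le C\|g\|_\infty\int_{B_{r+1}}|m|+T\int_{B_r^c}|\nabla g|.\tag{B.3}$$

For the first term, Jensen's inequality gives $f_G(z)\ge ce^{-|z|^2}$ and $\int e^{|m|^2/\sigma_1^2}f_G\le2$. Hence $\int_{B_{r+1}}e^{|m|^2/\sigma_1^2}\le Ce^{(r+1)^2}$. By Jensen's inequality again, the average of $|m|^2$ over $B_{r+1}$ is at most $Cr^2$. So
$$\int_{B_{r+1}}|m|\le Cr^{d+1}\le C(\log\log n)^d.$$

For the second term, (B.2) gives $\|\nabla g-g*\nabla k_T\|_1\le Cn^{-2}$. Therefore
$$\int_{B_r^c}|\nabla g|\le\|\nabla k_T\|_1\int_{B_{r/2}^c}|g|+\|g\|_1\int_{B_{r/2}^c}|\nabla k_T|+Cn^{-2}.$$
Here $\|\nabla k_T\|_1\le CT$ and $\|g\|_1\le2\rho$. Rapid decay of $\nabla k$ gives $\int_{B_{r/2}^c}|\nabla k_T|\le C/T$. By (2.2), and (B.1) with $\sigma_1$ in place of $\sigma$, we have $\int_{B_{r/2}^c}|g|\le C\rho/\log n$. The second term of (B.3) is thus at most $C(\rho+n^{-1})$. ∎

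**Proof of Theorem 4.2.** Until the last step, $C$ and $c$ do not depend on $A$, although $n_0$ may. Consider one of the two passes of the algorithm. Put $e_n=A_1\varepsilon_n$ and $\ell=(A-3A_1)\varepsilon_n$, with $A>3A_1$.

*Step 1: a bounded oracle.* Choose a denoiser with risk at most $R_\tau(G)+1/n$ whose output law $H^\circ$ satisfies $\rho(H^\circ,G)\le\tau$. Project its output onto $B_T$, and call the new law $H^*$. Projection cannot increase the loss when $|\Theta|\le T$. So it increases the risk by at most $4\mathbb E[|\Theta|^2\mathbf 1_{|\Theta|>T}]\le Cn^{-2}$.

On $B_{T/2}$ we have $f_{H^\circ}\le f_{H^*}+e^{-T^2/8}$. By Cauchy–Schwarz and (B.1),
$$\int\sqrt{f_Gf_{H^\circ}}-\int\sqrt{f_Gf_{H^*}}\le CT^{d/2}e^{-T^2/16}+F_G(B_{T/2}^c)^{1/2}\le Cn^{-2}.$$
Hence a transport denoiser $\kappa^*$ for $G$ with target $H^*$ satisfies
$$R(\kappa^*,G)\le R_\tau(G)+C/n,\qquad\rho(H^*,G)\le\tau+C/n\le\tau+e_n.$$

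*Step 2: changing the prior.* Condition on the training half and work on $E$. By (2.1),
$$\rho(F_{\hat G}\kappa^*,\hat G)\le\tau+3e_n,\qquad\rho(F_G\hat\kappa,G)\le\tau+A\varepsilon_n+2e_n.\tag{B.4}$$
The five laws $\hat G$, $\hat H$, $H^*$, $F_G\hat\kappa$ and $F_{\hat G}\kappa^*$ lie in $\mathcal P_T$ and are within $\rho$-distance $n^{-1/5}$ of $G$. By Lemma B.1 they lie in $\mathcal G(\sigma_1)$. Lemma B.2, with $G'=\hat G$, thus applies to both $\hat\kappa$ and $\kappa^*$. Call its bound $\Delta$. By Lemma 4.1,
$$\mathbb E[\Delta\mathbf 1_E]\le C\varepsilon_n.$$

*Step 3: the gain from relaxing the constraint.* Let $Z\sim F_{\hat G}$, $X\sim\kappa^*(Z,\cdot)$ and $D^2=\mathbb E|X-\delta_{\hat G}(Z)|^2$. Define
$$X'=X+\min(1,2\ell/D)\,\big(\delta_{\hat G}(Z)-X\big),$$
with $X'=X$ if $D=0$. Then $X'\in B_T$ and $\mathbb E|X'-X|^2\le4\ell^2$. By (2.1) and (B.4), the law of $X'$ is feasible in Step 2 of the algorithm. Hence $W_2(\nu_{\hat G},\hat H)\le(D-2\ell)_+$, and (2.3) gives
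$$R(\hat\kappa,\hat G)\le R(\kappa^*,\hat G)-D^2+(D-2\ell)_+^2\le R(\kappa^*,\hat G)-D\min(D,2\ell).$$
Transferring both risks to $G$, we obtain on $E$
$$R(\hat\kappa,G)\le R_\tau(G)+C/n+2\Delta-D\min(D,2\ell).\tag{B.5}$$

*Step 4: a lower bound on $D$.* Suppose $G\in\mathcal G(\sigma,v)$. By (2.2), $\operatorname{tr}\operatorname{Cov}(\hat G)\ge v/2$. Since $f_{\hat G}\le1$,
$$R_{\mathcal B}(\hat G)=\frac12\iiint|\theta-\theta'|^2\frac{\varphi(z-\theta)\varphi(z-\theta')}{f_{\hat G}(z)}\,dz\,d\hat G\,d\hat G\ge c\iint|\theta-\theta'|^2e^{-|\theta-\theta'|^2/4}\,d\hat G\,d\hat G.$$
Without the exponential factor, the last integral is at least $v$. Fourth moments are bounded, so at least $v/2$ of it comes from $|\theta-\theta'|\le C$. Thus $R_{\mathcal B}(\hat G)\ge c$.

Put $\mu_2=\int|\theta|^2d\hat G\le C$. Then $\mathbb E|\delta_{\hat G}(Z)|^2=\mu_2-R_{\mathcal B}(\hat G)$, while (2.2) and (B.4) give $\mathbb E|X|^2\ge\mu_2-Cn^{-1/5}$. The triangle inequality in $L^2$ yields $D\ge c$.

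*Step 5: the risk.* Off $E$, we have $R(\hat\kappa,G)\le CT^2$, which contributes at most $C(\log n)/n$ in expectation. The mean squared error on the other half equals $\mathbb ER(\hat\kappa,G)$. By (B.5), this is at most $R_\tau(G)+C\varepsilon_n$ for every $G\in\mathcal G(\sigma)$. For $G\in\mathcal G(\sigma,v)$, Step 4 improves the bound to
$$R_\tau(G)+C\varepsilon_n-c(A-3A_1)\varepsilon_n.$$
Fix $A$ large enough that this is at most $R_\tau(G)$, and average over the two halves.

*Step 6: the ensemble.* Given the training half, the $N\ge n/3$ outputs on the other half are i.i.d. with law $H=F_G\hat\kappa\in\mathcal P_T$. Let $\bar H$ be their empirical law. Since $\varphi^2\le\varphi$, the conditional variance of $f_{\bar H}(z)$ is at most $f_H(z)/N$. Hence
$$\mathbb E\rho^2(\bar H,H)\le\mathbb E\int\min(N^{-1},2f_H)\le CT^d/n+2\mathbb E F_H(B_{2T}^c)\le C\varepsilon_n^2.$$
Combine this with (B.4), $\mathbb P(E^c)\le C/n$ and $\rho^2\le2$. Minkowski's inequality gives $(\mathbb E\rho^2(\bar H,G))^{1/2}\le\tau+C\varepsilon_n$. Convexity of $\rho^2$ combines the two halves. ∎

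The next proof and the proof of Theorem 4.6 use an identity for $G_0=\mathcal N(0,\alpha I_d)$. Put $\lambda=\alpha/(1+\alpha)$. The posterior mean is $\lambda z$ and the oracle is $\sqrt\lambda z$. Expanding squares shows that every procedure satisfies
$$\mathcal R(\hat{\boldsymbol\Theta},G_0)-R_0(G_0)=\sqrt\lambda\,\mathcal V(\hat{\boldsymbol\Theta},G_0)+(1-\sqrt\lambda)\Big(\mathbb E\int|\eta|^2d\bar H_n-d\alpha\Big).\tag{B.6}$$

**Proof of Proposition 4.4.** Let $\hat G$ be the NPMLE and put $w_i(\theta)=\varphi(Z_i-\theta)/(nf_{\hat G}(Z_i))$. We use the following facts from Polyanskiy and Wu (2020, Theorem 1 and Sections 2–3). The atoms of $\hat G$ lie in the range of the data. At each atom, $\sum_iw_i$ attains its maximum value $1$. With probability tending to one, there are at most $C\log n$ atoms.

At an atom, the first- and second-order conditions give $\sum_iw_i(Z_i-\theta)=0$ and $\sum_iw_i(Z_i-\theta)^2\le1$. Thus $\sum_iw_iZ_i^2\le\theta^2+1$. Since $\int w_i\,d\hat G=1/n$,
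$$\int\theta^2d\hat G\ge\frac1n\sum_iZ_i^2-1.$$

The procedure assigns to the observation of rank $j$ the average of the quantile function of $\hat G$ over $((j-1)/n,j/n)$. This averaging reduces the second moment by at most $(\max_iZ_i-\min_iZ_i)^2/n$. The last term of (B.6) is therefore at least $-C(\log n)/n$.

If $\hat G$ has $q$ atoms, then $\bar H_n$ has at most $2q-1$. Because $G$ has a bounded density, $W_2(\bar H_n,G)\ge c/q$. The empirical law of the oracle outputs is within $O_{\mathbb P}(n^{-1/4})$ of $G$ in $W_2$ (Fournier and Guillin, 2015). The triangle inequality gives $\mathcal V\ge c/(\log n)^2$, and (B.6) completes the proof. ∎

### B.2 Proofs from Subsection 4.2

**Proof of Corollary 4.5.** On its event $E$, each pass has output law in $\mathcal G(\sigma_1)$. By Markov's inequality and Theorem 4.2, with probability at least $1-\beta$,
$$\int e^{|\eta|^2/\sigma_1^2}d\bar H_n\le C,\qquad\rho^2(\bar H_n,G)\le C\varepsilon_n^2.$$
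Fix such a realization. By Jensen's inequality, $G':=\bar H_n$ lies in $\mathcal G(\sigma')$ for a constant $\sigma'$. For small $c$,
$$\mathrm{TV}(F_{G'}^{\otimes N},F_G^{\otimes N})\le\sqrt N\rho(G',G)<1/2.$$
Suppose that an estimator has accuracy $r<\frac12\operatorname{dist}(\Psi(G'),\Psi(G))$ with probability at least $3/4$ under both priors. The two accuracy events are disjoint, so the total variation distance is at least $1/2$, a contradiction. This argument applies to every $\Psi$. ∎

**Proof of Theorem 4.6.** By (B.6), $\mathcal V(\hat{\boldsymbol\Theta},G_0)\le Cn^{-\gamma}$. Put
$$b=\frac{\gamma-1+\lambda}{2}>0,\qquad a=\sqrt{\frac{b\log n}{n}},\qquad\omega^2=2\lambda\log\frac1a,\qquad\Delta=ae^{\omega^2/2}=a^{1-\lambda}.$$
Define $dG_n=(1+\sin(\omega\theta_1/\lambda))\,dG_0$. The posterior under $G_0$ is $\mathcal N(\lambda z,\lambda I_d)$, so
$$f_{G_n}(z)/f_{G_0}(z)=1+a\sin(\omega z_1).$$
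Consequently $\Psi_\omega(G_0)=0$ and $\Psi_\omega(G_n)=\Delta\int\sin^2(\omega z_1)\,dF_{G_0}\ge\Delta/3$.

Under $G_0$, compare the outputs with the oracle outputs, which are i.i.d. from $G_0$. This gives $\mathbb E\Psi_\omega(\bar H_n)^2\le2\omega^2\mathcal V+2/n$. The event $\Omega=\{|\Psi_\omega(\bar H_n)|>\Delta/6\}$ therefore satisfies $\mathbb P_{G_0}(\Omega)\le Cn^{-2b}\log n$. By Cauchy–Schwarz,
$$\mathbb P_{G_n}(\Omega)^2\le(1+a^2)^n\,\mathbb P_{G_0}(\Omega)\le Cn^{-b}\log n\to0.$$
Outside $\Omega$, the error under $G_n$ is at least $\Delta/6$. ∎

### B.3 Proofs from Subsection 4.3

**Proof of Theorem 4.7, parts 1 and 2.** For an independent uniform index $I$, put $X=\hat\Theta_I$ and $Y=\delta_G^*(Z_I)$. Let $H=\mathbb E\bar H_n$ be the law of $X$. By Theorem 4.2 and convexity, $\rho(H,G)\le C\varepsilon_n$, so $H\in\mathcal G(\sigma_1)$.

Let $u=\psi-|\cdot|^2/2$, normalized by $u(0)=0$. Since $\nabla\psi(Y)=\delta_G(Z_I)$, strong convexity gives
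$$\frac{|X-Y|^2}{2L}\le u(X)-u(Y)+\tfrac12|X-\delta_G(Z_I)|^2-\tfrac12|Y-\delta_G(Z_I)|^2.$$
The last two terms together have expectation $(\mathcal R-R_0)/2\le0$. Hence
$$\mathcal V\le2L\int u\,d(H-G).\tag{B.7}$$
If $G$ is a nondegenerate Gaussian, $u$ is a quadratic polynomial, and (2.2) proves part 2.

For part 1, $\nabla u$ is Lipschitz and has mean zero under $G$, so $|u(x)|\le C(1+|x|^2)$. Taylor's theorem and the vanishing moments of $k$ give $\|\nabla(u-u*k_\omega)\|_\infty\le C\omega^{-s}$. Thus $u-u*k_\omega$ contributes at most $C\omega^{-s}\mathcal V^{1/2}$ to (B.7).

Write $k_\omega=q_\omega*\varphi$, where $q_\omega$ has Fourier transform $\hat k(\xi/\omega)e^{|\xi|^2/2}$, supported in $B_{2\omega}$. Bounding derivatives of this transform gives $\int(1+|y|^2)|q_\omega(y)|\,dy\le Ce^{3\omega^2}$ for $\omega\ge1$. By (2.2),
$$\int u*k_\omega\,d(H-G)=\int(u*q_\omega)(f_H-f_G)\le Ce^{3\omega^2}\varepsilon_n.$$
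It follows that $\mathcal V\le C\omega^{-2s}+Ce^{3\omega^2}\varepsilon_n$. Take $\omega^2=(\log n)/12$. ∎

**Proof of Theorem 4.7, part 3.** We treat $d=1$. For $d>1$, take products with $\mathcal N(0,I_{d-1})$. Let $\Phi$ be the standard normal distribution function. We first record a perturbation bound.

*Claim.* If $w$ is smooth and $|w^{(j)}(x)|\le\beta e^{-x^2/7}$ for $0\le j\le s$, with $\beta$ small, then $r=\Phi^{-1}\circ(\Phi+\varphi w)-\mathrm{id}$ satisfies $\|r^{(j)}\|_\infty\le C\beta$ for $0\le j\le s$.

To prove this, note that $r(x)$ solves $J(x,r)=w(x)$, where $J(x,r)=\int_0^re^{-xt-t^2/2}dt$. On the region $|r|\le1/(1+|x|)$, we have $e^{-1}\le\partial_rJ\le e$ and $|\partial_x^jJ|\le e|r|$. All partial derivatives of $J$ are polynomially bounded in $x$ there. For small $\beta$, the solution lies in this region and $|r|\le e|w|$. Differentiating the equation and using induction gives $|r^{(j)}(x)|\le C\beta(1+|x|)^Ce^{-x^2/7}$, which proves the claim.

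Now let $\omega^2=7\log n$, $a=c_0\omega^{-s}$ and $p(x)=e^{-x^2}\cos(\omega x)$. Let $G_0$ and $G_1$ have distribution functions $\Phi$ and $\Phi+ap$. For small $c_0$, we have $1/2\le dG_1/dG_0\le3/2$, so both priors lie in $\mathcal G(\sigma,v)$. A Gaussian integral shows that the distribution function of $Z$ under $G_1$ is
$$F_1(z)=\Phi(z/\sqrt2)+\frac a{\sqrt3}\,e^{-\omega^2/6}e^{-z^2/3}\cos(\omega z/3).$$
Thus $f_{G_1}/f_{G_0}-1$ and its first $s+1$ derivatives are uniformly $O(1/n)$. In particular, the total variation distance between the laws of the two samples tends to zero. Also, $\delta_{G_1}(z)-z/2$ and its first $s$ derivatives are $O(1/n)$.

Put $S=\Phi^{-1}\circ(\Phi+ap)$ and $\tilde S(x)=\Phi^{-1}(F_1(\sqrt2x))$. By the claim, $S-\mathrm{id}$ is $O(c_0)$ and $\tilde S-\mathrm{id}$ is $O(1/n)$, together with their first $s$ derivatives. The increasing map from $G_1$ to $\nu_{G_1}$ is
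$$\psi'=\delta_{G_1}\circ(\sqrt2\,\tilde S^{-1}\circ S).$$
Its first $s$ derivatives are within $O(c_0+1/n)$ of those of $x/\sqrt2$. Both priors therefore satisfy (R$_s$) when $c_0$ is small.

At $z=\sqrt2x$, the two oracles equal $x$ and $S^{-1}(\tilde S(x))$. Since $S'\le2$ and $\Phi$ is $1$-Lipschitz,
$$|S^{-1}(\tilde S(x))-x|\ge\tfrac12|S(x)-\tilde S(x)|\ge\tfrac12a|p(x)|-C/n.$$
Now $|p|\le1$ and $\int p^2\varphi\ge c$. With probability tending to one under $G_0$, the mean squared distance between the two oracles over the sample is therefore at least $ca^2$. On this event, the two losses of any procedure sum to at least $ca^2/2$. Integrating against the minimum of the two sample laws gives
$$\mathcal V(\hat{\boldsymbol\Theta},G_0)+\mathcal V(\hat{\boldsymbol\Theta},G_1)\ge c'a^2\asymp(\log n)^{-s}.\qquad∎$$

## C Proofs from Section 5

**Proof of Theorem 5.1.** For a denoiser $\kappa$, put
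$$D(\kappa)=(\mathbb E_F|X-\delta_{\mathcal B}|^2)^{1/2},\qquad\hat D(\kappa)=(\mathbb E_{\hat F}|X-\hat\delta|^2)^{1/2},$$
so that $R(\kappa)=R_{\mathcal B}+D(\kappa)^2$. For bounded $w$, the norms $\|w\|_{L^2(F)}$ and $\|w\|_{L^2(\hat F)}$ differ by at most $\|w\|_\infty\varepsilon$. Applying this with $w^2=\mathbb E[|X-\hat\delta|^2\mid Z,\Xi]$ gives $|D(\kappa)-\hat D(\kappa)|\le r$ for every $\kappa$. Data processing gives $h(F^\kappa,\hat F^\kappa)\le\varepsilon$, which proves the second assertion.

Take any $\kappa$ with $h(F^\kappa,F)\le\tau$; posterior sampling is one example. Then $h(\hat F^\kappa,\hat F)\le\tau+2\varepsilon$. Move its output toward $\hat\delta$ by the fraction $\min(1,3r/\hat D(\kappa))$, and call the result $\kappa'$. By (LIP) and joint convexity, $h(\hat F^{\kappa'},\hat F^\kappa)\le3\Lambda r$. So $\kappa'$ is feasible, and $\hat D(\kappa')=(\hat D(\kappa)-3r)_+$. Therefore
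$$D(\hat\kappa)\le2r+\hat D(\kappa')\le2r+(D(\kappa)-2r)_+=\max\{2r,D(\kappa)\}.$$
Squaring, adding $R_{\mathcal B}$ and taking the infimum over $\kappa$ proves the first assertion. ∎
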